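\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,epigraph}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notat}[theorem]{Notation}
\newtheorem{exercise}[theorem]{Exercise}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Tensor products of slope $t$-structures need not be $t$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a negative answer to a question of Efimov on products of curves. More precisely, we find smooth projective complex curves $C_1,C_2$ and irrational numbers $\theta_1,\theta_2$ such that the external products of the aisles obtained by tilting at these slopes generate a preaisle of $D^b(C_1\times C_2)$ which is not an aisle. The curves lie on a K3 surface, and the obstruction is an infinite sequence of spherical twists.
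\end{abstract}

\maketitle

\section{Introduction.}
Our purpose is to show that two of the simplest bounded $t$-structures in algebraic geometry, those obtained by cutting Harder--Narasimhan filtrations on two curves, may fail to have a tensor product (Thm.~\ref{main}).

The argument combines wall-crossing on K3 surfaces with an equidistribution theorem. We assume familiarity with stability conditions as presented in \cite{Br1,Br2}. No background in homogeneous dynamics is required, since the two results we borrow from it are stated where they are used.

A real number $\theta$ determines an aisle $D^{\le0}_{C,\theta}$ in the derived category of a smooth projective curve $C$. It consists of the complexes in degrees $\le 0$ such that every Harder--Narasimhan slope of $H^0$ exceeds $\theta$, torsion sheaves having slope $+\infty$. Polishchuk records in \cite[\S4]{Po3} a question of Efimov about these aisles, which we take in the following form.
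\begin{quote}
Given curves $C_1,C_2$ and real numbers $\theta_1,\theta_2$, is the preaisle generated by $D^{\le0}_{C_1,\theta_1}\boxtimes D^{\le0}_{C_2,\theta_2}$ the aisle of a $t$-structure on $D^b(C_1\times C_2)$?
\end{quote}
The case of two elliptic curves is answered in \cite{Po3}. We prove that in higher genus the answer can be negative.

We place both curves on a K3 surface $S$ and restrict to $C_1\times C_2$ the kernel of an autoequivalence $\Phi$ of $D^b(S)$. Composing $\Phi$ with the twist along a spherical bundle removes from this restriction an external product of two bundles. For a suitable twist this is one step in the computation of the truncation. The difficulty is to keep such steps going forever, with slopes which decrease to a limit.

\paragraph{\bf Organization of the paper.} Section \textbf{2} fixes the surface and estimates the phases of sheaves supported on a curve. Section \textbf{3} describes the effect of one spherical twist and finds spherical classes in the position we need. Section \textbf{4} iterates the construction and proves the theorem. The last section proposes some complements, on which nothing else depends.

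\paragraph{\bf Earlier work.} On an elliptic curve the hearts with irrational slope describe holomorphic bundles on noncommutative tori \cite{Po1}. The product of a noetherian $t$-structure with a standard one was constructed in \cite{AP,Po2}, and stability conditions on a product with a curve in \cite{Liu}. The closest work is \cite{Po3}, which reaches Efimov's question through $t$-structures on abelian surfaces.

Studying a bundle on a curve through the stability of its pushforward to a K3 surface is an idea of Bayer \cite{Bay} and Feyzbakhsh \cite{Fey}, and Proposition \ref{phases} is a version of Feyzbakhsh's bound on the first wall. Its proof adapts Polishchuk's method for inducing $t$-structures \cite{Po2}, together with the principle, developed by Li \cite{Li}, that a heart depends only on the imaginary part of the central charge. The twists are those of Seidel and Thomas \cite{ST}.

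\paragraph{\bf Notation and conventions.} We work over $\mathbb C$, and functors are derived. For points of $\R^2$, the inequality $z<z'$ means strict inequality in both coordinates. For a slicing $\cP$, the symbols $\cP(>\phi)$ and $\cP(\phi,\phi']$ have their usual meaning. For an ample class $C$ we put $|C|=\sqrt{C^2}$ and $\hat C=C/|C|$. The symbol $\|\cdot\|$ denotes a fixed Euclidean norm.

\section{Curves on a K3 surface.}
\epigraph{Est modus in rebus, sunt certi denique fines.}{Horace, \emph{Satires} I.1}

\begin{definition}
For $\theta=(\theta_1,\theta_2)\in\R^2$, let $\U_\theta\subset D^b(C_1\times C_2)$ be the smallest full subcategory which contains $D^{\le0}_{C_1,\theta_1}\boxtimes D^{\le0}_{C_2,\theta_2}$ and is closed under extensions, positive shifts and direct summands. Our proof is unchanged if summands are omitted.
\end{definition}

\begin{remark}\label{union}
On a curve, a torsion sheaf is the cokernel of an injection between bundles with arbitrarily large minimal slopes, and every bundle embeds in such a bundle with torsion cokernel. Hence $\U_\theta$ is already generated by the $V_1\boxtimes V_2$ with $V_i$ a bundle and $\mu_{\min}(V_i)>\theta_i$. In particular $\U_\theta=\bigcup_{\theta'>\theta}\U_{\theta'}$.
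\end{remark}

\subsection{\textsc{The surface.}}
Let $S$ be a K3 surface whose N\'eron--Severi lattice is $\NS=\langle2\rangle\oplus\langle-6\rangle$. It exists by \cite[Cor.~2.9]{Mor}. Reduction modulo $3$ shows that $\NS_\Q$ does not represent $-2$. So $S$ has no $(-2)$-curves, and we may assume that $H_1=(1,0)$ and $H_2=(3,1)$ are ample. Their squares are $2$ and $12$, hence
\begin{equation}\label{irr}
|H_1|\,|H_2|\notin\Q .
\end{equation}
Our curves will be smooth members $i_j\colon C_j\hookrightarrow S$ of the linear systems of $\ell H_j$, for an integer $\ell$ chosen in Proposition \ref{start}.

The Mukai lattice $N=\mathbb Z\oplus\NS\oplus\mathbb Z$ carries the even pairing
\[
\pr{(r,D,m)}{(r',D',m')}=D\cdot D'-rm'-r'm
\]
of signature $(2,2)$. A \emph{root} is a vector $\delta\in N$ with $\delta^2=-2$, and $s_\delta(v)=v+\pr v\delta\delta$ is the associated reflection. Every root has nonzero rank $r$.

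\begin{lemma}\label{sep}
For $B\in\NS_\R$ and $\rho\ge1$, the number of roots $(r,D,m)$ with $\rho\le r\le2\rho$ and $\|D-rB\|\le A$ is bounded in terms of $A$ alone.
\end{lemma}
\begin{proof}
Distinct roots satisfy $(\delta-\delta')^2\ne0$. Otherwise $v=\delta-\delta'$ is isotropic and orthogonal to $\delta$, so $\delta$ gives a vector of square $-2$ in $(v^\perp/v)_\Q$. This space is isometric to $\NS_\Q$ by Witt's theorem, a contradiction.

Now apply multiplication by $e^{-B}$, followed by $(r,D,m)\mapsto(r/\rho,D,\rho m)$. This real isometry carries our roots into a bounded set depending only on $A$. Their images are uniformly separated, because $|(\delta-\delta')^2|\ge2$.
\end{proof}

\subsection{\textsc{Geometric stability conditions.}}
We identify central charges with vectors of $N_{\mathbb C}$. We only consider full numerical stability conditions whose central charge has real and imaginary parts spanning a positive definite plane, orthogonal to no root. For $B,\omega\in\NS_\R$ with $\omega$ ample, put $Z_{B,\omega}=e^{B+i\omega}$. A root $\delta=(r,D,m)$ satisfies
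\begin{equation}\label{charge}
\operatorname{Im}Z_{B,\omega}(\delta)=\omega\cdot(D-rB),\qquad
2r\operatorname{Re}Z_{B,\omega}(\delta)=-2+r^2\omega^2-(D-rB)^2 .
\end{equation}
A stability condition is \emph{geometric} if all skyscraper sheaves $\cO_q$ are stable of one phase. We use the following results of Bridgeland.
\begin{itemize}
\item[(B1)] The space of stability conditions is Hausdorff, and the central charge map is a local homeomorphism. Stable objects have $v^2\ge-2$. For a fixed object with primitive Mukai vector, semistability is closed and stability is open (\cite{Br1} and \cite[\S\S5, 8, 9]{Br2}).
\item[(B2)] Let $Z$ be a $\mathrm{GL}_2^+(\R)$-translate of some $Z_{B,\omega}$. It is the charge of a geometric stability condition if and only if no root $\delta$ of positive rank has $Z(\delta)\in\R_{\ge0}Z(\cO_q)$. This stability condition is determined by $Z$ and the phase of $\cO_q$, and depends continuously on them \cite[\S\S10--11]{Br2}. We write $\sigma_{B,\omega}$ when the charge is $Z_{B,\omega}$ and that phase is $1$.
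\item[(B3)] For $\sigma_{B,\omega}$, the heart $\cP(0,1]$ contains all torsion sheaves. Its objects have cohomology only in degrees $-1,0$, with $H^{-1}$ torsion-free. A stable object of phase $1$ is a skyscraper or the shift $E[1]$ of a vector bundle \cite[Lemma 10.1]{Br2}.
\item[(B4)] The boundary of the geometric locus lies in a locally finite union of real hypersurfaces. At a general boundary point there is a spherical vector bundle $E$ such that one of two cases holds for all $q$. Either the stable factors of $\cO_q$ are a subobject $E$ and the twist $T_E(\cO_q)$, or they are a quotient $E[2]$ and $T_E^{-1}(\cO_q)$. This is \cite[Thm.~12.1]{Br2} in the absence of $(-2)$-curves.
\item[(B5)] The geometric locus lies in one connected component. Two points of this component with the same charge differ by an autoequivalence acting trivially on $N$ \cite[Thm.~1.1 and \S13]{Br2}. The twist $T_{\cO_S}$ preserves the component (see \cite[Appendix]{Har}).
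\end{itemize}

\subsection{\textsc{Phases of sheaves on a curve.}}
Let $i\colon C\hookrightarrow S$ be a smooth ample curve.

\begin{definition}\label{obstruct}
Let $B\in\NS_\R$ and $h\ge0$. Given a root $(r,D,m)$ with $r>0$, write $D-rB=u\hat C+\zeta$ with $\zeta\cdot C=0$, so that $\zeta^2\le0$. The root \emph{obstructs} $(B,h)$ if
\[
r^2h^2+\tfrac12|C|\,r|u|+|\zeta^2|\le2 .
\]
\end{definition}
This is a closed condition on $(B,h)$. If $h>0$, only finitely many roots obstruct pairs near $(B,h)$. By \eqref{charge}, a root of positive rank with $Z_{B,h\hat C}(\delta)\in\R_{\le0}$ obstructs $(B,h)$.

\begin{proposition}\label{phases}
Suppose that $h>0$ and that no root obstructs $(B,h)$. Let $\cP$ be the slicing of $\sigma_{B,h\hat C}$, and define $\gamma\in(0,\frac12)$ by $\tan\pi\gamma=2h/|C|$. Let $V$ be a vector bundle on $C$.
\begin{enumerate}
\item If $\mu_{\min}(V)>B\cdot C$, then $(i_*V)(C)\in\cP(>1-\gamma)$.
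\item If $\mu_{\max}(V)<B\cdot C$, then $i_*V\in\cP(\le\gamma)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $0\le t\le|C|$ put $\lambda_t=(h^2+t(|C|-t))^{1/2}$ and $Z_t=Z_{B+t\hat C,\lambda_t\hat C}$. Suppose that a root $\delta$ of positive rank had $Z_t(\delta)\in\R_{\le0}$. By \eqref{charge} we would have $u=rt$ and
\[
r^2h^2+u(r|C|-u)+|\zeta^2|\le2 .
\]
Then $(B,h)$ would be obstructed by $\delta$ if $t\le|C|/2$, and by $\delta e^{-C}$ otherwise. So (B2) gives a path of geometric stability conditions $(Z_t,\cP_t)$ starting at $\sigma_{B,h\hat C}$.

Define $\phi_t\in(0,1)$ by $\cot\pi\phi_t=(t-|C|/2)/\lambda_t$. Then $\phi_0=1-\gamma$ and $\phi_{|C|}=\gamma$. The vector
\[
\operatorname{Re}Z_t-\cot(\pi\phi_t)\operatorname{Im}Z_t=\bigl(1,\ B+\tfrac12C,\ \tfrac12(B^2-h^2+B\cdot C)\bigr)
\]
does not depend on $t$. Hence the forms $\operatorname{Im}(e^{-i\pi\phi_t}Z_t)$ are positive multiples of a single form $\chi$.

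We claim that $\cP_t(>\phi_t)$ does not depend on $t$ either. Take $t,t'$ so close that the slicings $\mathcal Q=\cP_t(\phi_t+\cdot)$ and $\mathcal Q'=\cP_{t'}(\phi_{t'}+\cdot)$ have distance less than $\frac12$. Decompose $G\in\mathcal Q(>0)$ as $G'\to G\to G''$, with $G'\in\mathcal Q'(>0)$ and $G''\in\mathcal Q'(\le0)$. Since $G'[1]\in\mathcal Q(>0)$, also $G''\in\mathcal Q(>0)$. Thus $G''$ lies in $\mathcal Q(0,1)\cap\mathcal Q'(-1,0]$. If it were nonzero we would have $0<\chi(G'')\le0$. So $\mathcal Q(>0)\subset\mathcal Q'(>0)$, and the claim follows by symmetry.

The endpoint of the path is obtained from its starting point by tensoring with $\cO(C)$. Therefore
\begin{equation}\label{twistC}
\cP(>\gamma)\otimes\cO(C)=\cP(>1-\gamma).
\end{equation}
In particular $G(-C)[1]\in\cP(>\gamma)$ whenever $G\in\cP(>\gamma)$.

By (B3) there is a triangle $G'\to i_*V\to G''$ with $G'\in\cP(\gamma,1]$ and $G''\in\cP(0,\gamma]$, and $G'$ is a sheaf. Multiplication by the equation of $C$ is a map $G'(-C)\to G'$ whose composite to $i_*V$ vanishes. It factors through $G''[-1]$, so it is zero by the previous paragraph. Hence $G'$ is a sheaf on $C$, and its torsion-free subsheaf $H^{-1}(G'')$ vanishes. The triangle thus comes from an exact sequence $0\to V'\to V\to V''\to0$ on $C$.

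For a sheaf $W$ of rank $\rho$ and degree $d$ on $C$,
\[
Z_0(i_*W)=(\rho\,B\cdot C-d)+\rho|C|\bigl(\tfrac12|C|+ih\bigr),
\]
and $\frac12|C|+ih$ has phase $\gamma$. So $V'$, if nonzero, has slope $>B\cdot C$, while $V''$, if nonzero, has slope $\le B\cdot C$. In case (2) we get $V'=0$. In case (1) we get $V''=0$ and conclude by \eqref{twistC}.
\end{proof}

\section{Autoequivalences and roots.}
\epigraph{Omnia mutantur, nihil interit.}{Ovid, \emph{Metamorphoses} XV}

Let $\Phi$ be an autoequivalence of $D^b(S)$, acting on $N$ by the isometry $g$. By \cite{Orl} we can write $\Phi=\mathrm{pr}_{1*}(\mathcal K\otimes\mathrm{pr}_2^*(-))$. We study the object
\[
M(\Phi)=(i_1\times i_2)^*\mathcal K\in D^b(C_1\times C_2).
\]

\subsection{\textsc{The plane of slopes.}}
\begin{notat}
For $z=(x,y)\in\R^2$ we write $\U(z)$ for $\U_{(x|C_1|,\,y|C_2|)}$. Put $p_1=(0,0,-1)$ and $p_2=gp_1$. Then $r_1(v)=\pr{p_1}v$ is the rank of $v$, and $r_2(v)=\pr{p_2}v$ is the rank of $g^{-1}v$. Define two vectors of square $1$,
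\[
\eta_1(x)=(0,\hat H_1,x),\qquad \eta_2(y)=g(0,\hat H_2,-y),
\]
and the quantities
\[
F=\pr{\eta_1}{\eta_2},\qquad a=\pr{p_1}{\eta_2},\qquad b=-\pr{p_2}{\eta_1},\qquad P=\pr{p_1}{p_2}.
\]
They satisfy $\partial_xF=-a$, $\partial_yF=-b$ and $\partial_ya=\partial_xb=P$. Where $a,b>0$ we set
\[
\xi_1=(\eta_2-F\eta_1)/a,\qquad \xi_2=(F\eta_2-\eta_1)/b .
\]
Then $r_j(\xi_j)=1$ and $\pr{\xi_j}{\eta_j}=0$. Let $B_1,B_2$ be the $\NS$-components of $\xi_1$ and $g^{-1}\xi_2$. Thus $B_1\cdot\hat H_1=x$ and $B_2\cdot\hat H_2=-y$.

Where also $0<F\le1$, write $F=\cos\pi\psi$ with $0\le\psi<\frac12$. Put $h_1=\sin(\pi\psi)/a$ and $h_2=\sin(\pi\psi)/b$, so that $\xi_j^2=h_j^2$. We obtain one central charge with two descriptions:
\begin{equation}\label{Zz}
Z_z:=\eta_2-e^{-i\pi\psi}\eta_1=a\,Z_{B_1,h_1\hat H_1}=b\,e^{-i\pi\psi}\,g\bigl(Z_{B_2,h_2\hat H_2}\bigr).
\end{equation}
\end{notat}

\begin{definition}
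A root $\delta$ \emph{obstructs $z$ on the first side} if it obstructs $(B_1,h_1)$ with respect to $C_1$. It does so \emph{on the second side} if $g^{-1}\delta$ obstructs $(B_2,h_2)$ with respect to $C_2$. A point obstructed on neither side is \emph{clear}.

We say that $\Phi$ is \emph{linked} at $z$ if $z$ is clear, $0<F<1$,
\begin{equation}\label{six}
a|C_1|>6,\qquad b|C_2|>6,
\end{equation}
and there is a stability condition with charge $Z_z$ in which all $\cO_q$ are stable of phase $1$ and all $\Phi(\cO_q)$ are stable of phase $1-\psi$.
\end{definition}

\begin{remark}\label{propagate}
Consider a connected set of clear points satisfying $0<F<1$ and \eqref{six}. By (B2) and \eqref{Zz}, the requirements on $\cO_q$ and on $\Phi(\cO_q)$ define two continuous lifts of $z\mapsto Z_z$. By (B1), if $\Phi$ is linked at one point of the set, it is linked at all of them.
\end{remark}

\begin{remark}\label{signs}
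Assume \eqref{six} and $0<F\le1$, and write $u_j=\pr{\eta_j}\delta$. If $\delta$ obstructs $z$ on side $j$, then \eqref{charge} gives $\pr{\xi_j}\delta\le-\frac14|C_j||u_j|$. Hence an obstruction on the first side forces $u_2\le-\frac12|u_1|$, and one on the second side forces $u_1\ge\frac12|u_2|$.
\end{remark}

\begin{proposition}\label{vanish}
Let $\Phi$ be linked at $z$, with slicing $\cP$. Let $V_1,V_2$ be bundles on $C_1,C_2$ with $\mu_{\min}(V_1)>x|C_1|$ and $\mu_{\min}(V_2)>y|C_2|$. Then
\[
(i_{1*}V_1)(C_1)[-1]\in\cP(>-\psi/2),\qquad \Phi(i_{2*}V_2^\vee)\in\cP(<-\psi/2).
\]
Consequently $\Hom(\U(z),M(\Phi))=0$.
\end{proposition}
\begin{proof}
Let $\gamma_j$ be the number attached to $(B_j,h_j)$ in Proposition \ref{phases}. By \eqref{six} we have $\tan\pi\gamma_j<\frac13\sin\pi\psi<\tan(\pi\psi/2)$, so $\gamma_j<\psi/2$. By that proposition and \eqref{Zz}, the two objects lie in $\cP(>-\gamma_1)$ and $\cP(\le\gamma_2-\psi)$ respectively. This proves the first assertion.

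The projection formula and the isomorphism $(i_{1*}V_1^\vee)^\vee\cong(i_{1*}V_1)(C_1)[-1]$ give
\[
\Hom\bigl(V_1\boxtimes V_2[n],M(\Phi)\bigr)\cong\Hom\bigl((i_{1*}V_1)(C_1)[n-1],\Phi(i_{2*}V_2^\vee)\bigr).
\]
This vanishes for $n\ge0$, and Remark \ref{union} concludes the proof.
\end{proof}

\subsection{\textsc{Twisting at a corner.}}
Let $\alpha$ be a root with $r_1(\alpha),r_2(\alpha)>0$. Its \emph{corner} is the point $z_\alpha=(x_\alpha,y_\alpha)$ defined by
\[
u_1:=\pr{\eta_1(x)}\alpha=r_1(\alpha)(x_\alpha-x),\qquad u_2:=\pr{\eta_2(y)}\alpha=r_2(\alpha)(y-y_\alpha).
\]
We mark with a prime the data attached to $g'=s_\alpha g$. From $\eta_2'=\eta_2+u_2\alpha$ we compute, writing $r_j=r_j(\alpha)$,
\begin{gather}
F'=F+u_1u_2,\quad a'=a+r_1u_2,\quad b'=b-r_2u_1,\quad P'=P+r_1r_2,\label{prime1}\\
\xi_1'=\xi_1+\frac{u_2}{a'}(\alpha-r_1\xi_1-u_1\eta_1),\qquad
s_\alpha\xi_2'=\xi_2-\frac{u_1}{b'}(\alpha-r_2\xi_2-u_2\eta_2).\label{prime2}
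\end{gather}
In particular $F,a,b,B_j,h_j$ and $Z_z$ agree with their primed versions at $z_\alpha$.

\begin{proposition}\label{corner}
Suppose that $0<F<1$ and \eqref{six} hold at $z_\alpha$, and that no root other than $\alpha$ obstructs $z_\alpha$. Suppose also that $\Phi$ is linked at $(x_\alpha,y)$ for all $y>y_\alpha$ close to $y_\alpha$. Then there are spherical vector bundles $E_2$ and $E_1=\Phi(E_2)$, with $v(E_1)=\alpha$, such that:
\begin{enumerate}
\item $\Phi'=\Phi\circ T_{E_2}$ is linked at every $z<z_\alpha$ close to $z_\alpha$;
\item the bundles $E_1|_{C_1}$ and $E_2^\vee|_{C_2}$ are semistable, of slopes $x_\alpha|C_1|$ and $y_\alpha|C_2|$;
\item there is a triangle $E_1|_{C_1}\boxtimes E_2^\vee|_{C_2}\to M(\Phi)\to M(\Phi')$.
\end{enumerate}
\end{proposition}
\begin{proof}
Only $\alpha$ can obstruct points near $z_\alpha$. By Remark \ref{signs}, nearby points with $u_1\le0<u_2$ are clear, so $\Phi$ is linked at them.

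Let $Z^0$ and $\psi_0$ be the values of $Z_z$ and $\psi$ at $z_\alpha$. Note that $Z^0(\alpha)=0$. Let $\mathcal N$ be a neighbourhood of $Z^0$ which is the product of a small disc in the coordinate $Z(\alpha)$ and a small ball in the coordinate $Z|_{\alpha^\perp}$. By \eqref{charge}, only finitely many roots can violate the condition of (B2) on $\mathcal N$. After shrinking $\mathcal N$, only $\alpha$ does. The same holds for the condition transported by $\Phi$.

We therefore have two continuous families of stability conditions with charge $Z\in\mathcal N$. In the first, $\sigma_1(Z)$, the $\cO_q$ are stable of phase near $1$. It is defined when $Z(\alpha)$ avoids a closed ray $\mathfrak r_1$ of phase near $1$. In the second, $\sigma_2(Z)$, the $\Phi(\cO_q)$ are stable of phase near $1-\psi_0$. It is defined when $Z(\alpha)$ avoids a closed ray $\mathfrak r_2$ of phase near $1-\psi_0$. The rays depend continuously on $Z|_{\alpha^\perp}$.

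Directly above the corner we have $Z_z(\alpha)=u_2>0$, and there $\sigma_1=\sigma_2$. By (B1), this equality holds on the whole open sector running from $\mathfrak r_1$, at phase near $-1$, to $\mathfrak r_2$.

It follows that $\Phi^{-1}\sigma_1(Z)$ lies on the boundary of the geometric locus when $0\ne Z(\alpha)\in\mathfrak r_2$. These charges form a real hypersurface, and we apply (B4) at a general point of it. This gives a spherical bundle $E_2$. Its class violates the condition of (B2), so $E_1=\Phi(E_2)$ has class $\alpha$. We reach $\mathfrak r_2$ from the side on which $Z(\alpha)$ has smaller argument than $Z(\Phi(\cO_q))$, and $\Phi(\cO_q)$ is stable on that side. So $E_2[2]$ cannot be a quotient of $\cO_q$, and the first case of (B4) holds. Thus, at this point, $E_1$ and all $\Phi'(\cO_q)$ are $\sigma_1$-stable of phase near $1-\psi_0$.

(1) The functor $\Phi'$ acts by $s_\alpha g$, and $s_\alpha$ preserves $\mathcal N$. So there is a third family $\sigma_2'(Z)$, defined when $Z(\alpha)\notin-\mathfrak r_2$, in which the $\Phi'(\cO_q)$ are stable of phase near $1-\psi_0$. We have just seen that it agrees with $\sigma_1$ at a point over $\mathfrak r_2$. Hence they agree on the open sector running from $-\mathfrak r_2$, at phase near $-\psi_0$, to $\mathfrak r_1$.

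For $z<z_\alpha$ we have $u_1>0>u_2$. So $Z'_z(\alpha)=|u_2|+e^{i\pi(1-\psi')}u_1$ belongs to this sector when $z$ is close to $z_\alpha$. Such a $z$ is also clear for $g'$. Indeed, the only possible obstructions are $\alpha$ on the first side and $-\alpha$ on the second. Remark \ref{signs} excludes them, because $\pr{\eta_2'}\alpha>0$ and $\pr{\eta_1}{-\alpha}<0$.

(2) The kernel of $Z^0$ is negative definite, and its only roots are $\pm\alpha$. Hence, for small $\mathcal N$, every nonzero $v\in N$ with $v^2\ge-2$ satisfies $|Z(v)|\ge|Z(\alpha)|$ on $\mathcal N$. So $E_1$ is never strictly semistable there, and by (B1) it is stable throughout the connected family $\sigma_1$. Its phase is the continuous determination of the phase of $Z(\alpha)$ on the complement of $\mathfrak r_1$.

Directly above the corner this phase is $0$, so $E_1$ is a vector bundle by (B3). Now take $z$ near $z_\alpha$ with $u_2=-u_1>0$. Then $Z_z(\alpha)=u_2(1+e^{-i\pi\psi})$, and $E_1$ has phase $-\psi/2$. For $V_1,V_2$ as in Proposition \ref{vanish} we obtain
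\begin{align*}
\Hom(V_1,E_1|_{C_1})&=\Hom\bigl((i_{1*}V_1)(C_1)[-1],E_1\bigr)=0,\\
\Hom(V_2,E_2^\vee|_{C_2})&=\Hom\bigl(E_1,\Phi(i_{2*}V_2^\vee)\bigr)=0 .
\end{align*}
Letting $z\to z_\alpha$, we see that the maximal slopes of the two restrictions are at most $x_\alpha|C_1|$ and $y_\alpha|C_2|$. These are their slopes, by the definition of $z_\alpha$.

(3) The kernel of $T_{E_2}$ is the cone of $E_2\boxtimes E_2^\vee\to\cO_\Delta$. Apply $\Phi$ on the first factor and restrict to $C_1\times C_2$.
\end{proof}

\subsection{\textsc{Finding corners.}}
\begin{definition}
A \emph{window} for $g$ is a compact rectangle $Q=I\times[y_0,y_1]$ on which $a,b,F>0$, with $F<1$ on the top side and $F>1$ on the bottom side. We put $Q^+=Q\cap\{F\le1\}$.

For $x\in I$, let $w(x)$ be the unique point of $Q$ with abscissa $x$ and $F=1$. Put $\xi(x)=\xi_1(w(x))$, an isotropic vector. We write $O_j(\delta)$ for the set of points of $Q^+$ obstructed by $\delta$ on side $j$.
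\end{definition}

\begin{lemma}\label{small}
Let $Q$ be a window on which $\kappa^{-1}\le a,b\le\kappa$, and on which $B_1,B_2$ are $\Lambda$-Lipschitz with $\Lambda\ge1$. For $\rho\ge\Lambda$,
\[
\sum_{j=1,2}\ \sum_{r_j(\delta)\ge\rho}\diam O_j(\delta)=O\bigl(\rho^{-2}+\Lambda|I|\rho^{-1}\bigr),
\]
where the implied constant depends only on $\kappa$.
\end{lemma}
\begin{proof}
Put $r=r_j(\delta)$ and let $z=(x,y)\in O_j(\delta)$. Definition \ref{obstruct} gives $|\pr{\eta_j}\delta|\le4/r$, which confines the $j$-th coordinate of $z$ to an interval of length $8/r^2$. It also gives $1-F\le\kappa^2h_j^2=O(r^{-2})$, so $\|z-w(x)\|=O(r^{-2})$. The curve $w(I)$ has slope between $-\kappa^2$ and $-\kappa^{-2}$. Hence $\diam O_j(\delta)=O(r^{-2})$.

Let $D$ be the $\NS$-component of $\delta$ if $j=1$, and of $g^{-1}\delta$ if $j=2$. When $r\ge\Lambda$, the class $D/r$ lies within $O(1/r)$ of $B_j(w(x))$. The curve $B_j(w(I))$ has length $O(\Lambda|I|)$. By Lemma \ref{sep}, at most $O(1+\Lambda|I|\rho')$ of the sets $O_j(\delta)$ with $\rho'\le r\le2\rho'$ are nonempty. Now sum over $\rho'=\rho,2\rho,4\rho,\dots$.
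\end{proof}

We will need a corner lying barely above the curve $F=1$, and away from the obstructions of other roots. Say that a root $\delta$ is \emph{$A$-close} to $x\in I$ if its distance from the ray $\R_{\ge0}\xi(x)$ is at most $A$ and $|\pr{\eta_1(x)}\delta|\le A/\|\delta\|$.

\begin{proposition}\label{select}
Let $Q$ be a window for $g$, assume $P\ne0$, and let $\tau>0$. There is a constant $A_0$ with the following property. Let $\Sigma$ be a compact subset of positive measure of the interior of $I$, and let $A,L\ge1$. Then there is $R_0$ such that, for arbitrarily large $R$, some root $\alpha$ satisfies:
\begin{enumerate}
\item $R<r_1(\alpha)<2R$, $\ \operatorname{dist}(x_\alpha,\Sigma)\le A_0/R$, and $\|\alpha-r_1(\alpha)\xi(x_\alpha)\|\le A_0$;
\item $r_2(\alpha)>0$ and $\tau/2<(1-F(z_\alpha))\,r_1(\alpha)r_2(\alpha)<\tau$;
\item no root $\delta\ne\alpha$ with $R_0\le\|\delta\|\le LR$ is $A$-close to $x_\alpha$.
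\end{enumerate}
\end{proposition}

The proof uses two theorems. Let $\Gamma$ be a lattice in a connected Lie group $\mathbf G$, and let $\mathbf H\subset\mathbf G$ be a closed subgroup isomorphic to $\mathrm{PSL}_2(\R)$.
\begin{itemize}
\item (Ratner \cite{Rat}.) The closure of $\mathbf H\Gamma/\Gamma$ is $\mathbf H'\Gamma/\Gamma$, for a closed connected subgroup $\mathbf H'\supset\mathbf H$ in which $\mathbf H'\cap\Gamma$ is a lattice.
\item (Shah \cite[Thm.~1.4]{Sha}.) Suppose that $\mathbf H\Gamma/\Gamma$ is dense. Let $d\in\mathbf H$ be hyperbolic, and let $\lambda$ be an absolutely continuous probability measure on the unipotent subgroup of $\mathbf H$ expanded by $d$. Then the images of $\lambda$ under $u\mapsto d^nu\Gamma$ converge weakly to the invariant probability measure on $\mathbf G/\Gamma$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{select}]
\emph{Step 1: the position of a corner.} Since $P\ne0$, there is a unique point $(x_*,y_*)$ at which $a=b=0$. The vectors $f_1=\eta_1(x_*)$ and $f_2=\eta_2(y_*)$ lie in the plane $\{p_1,p_2\}^\perp$, which has signature $(1,1)$. Each $|H_j|f_j$ is rational. By \eqref{irr}, the number $c=\pr{f_1}{f_2}$ is different from $\pm1$. So $f_1,f_2$ is a basis of this plane, and $c^2>1$. The vector $n=f_1+f_2$ is not isotropic, and by \eqref{irr} it is not proportional to a rational vector.

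We have $F=c-P(x-x_*)(y-y_*)$. For a root $\alpha$ put $m_j=\pr{f_j}\alpha$ and $r_j=r_j(\alpha)$. If $r_1,r_2>0$, then $x_\alpha-x_*=m_1/r_1$ and $y_\alpha-y_*=-m_2/r_2$. Moreover
\[
-2=\alpha^2=\frac{2r_1r_2}P+\frac{m_1^2+m_2^2-2cm_1m_2}{1-c^2}.
\]
Combining these identities gives
\begin{equation}\label{height}
(1-F(z_\alpha))\,r_1r_2=\frac{P}{2(c+1)}\Bigl(2(c^2-1)-\pr n\alpha^2\Bigr).
\end{equation}
The right-hand side has a simple real zero as a function of $\pr n\alpha$. So it takes values in $(\tau/2,\tau)$ on some nonempty bounded open interval $J$.

\emph{Step 2: equidistribution.} Let $\mathbf G$ be the identity component of $\mathrm{SO}(N_\R)$, and let $\Gamma$ be the stabilizer of $N$. Let $\mathbf H$ be the identity component of the stabilizer of $n$. The quotient of their Lie algebras is the irreducible $\mathbf H$-module $n^\perp$, so the group $\mathbf H'$ of Ratner's theorem is $\mathbf H$ or $\mathbf G$. In the first case, Borel's density theorem shows that the fixed space of $\mathbf H\cap\Gamma$ is $\R n$. This line would then be rational, which it is not. Hence $\mathbf H\Gamma/\Gamma$ is dense.

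Let $d_R\in\mathbf H$ multiply $p_1$ by $R$ and $p_2$ by $R^{-1}$, and fix $f_1,f_2$. For $R>1$ it expands the unipotent subgroup fixing $p_1$. That subgroup acts simply transitively on the isotropic vectors $v\in n^\perp$ with $r_1(v)=1$. One such vector is $\xi(x)$, whose component in the plane of $f_1,f_2$ is $(x-x_*)(f_2-f_1)/(c-1)$. So the equation $u(x)\xi(x)=p_2/P$ defines an affine parametrization $u(x)$ of part of this subgroup.

Put $k=k_{R,x}=d_Ru(x)$. By Shah's theorem, as $R\to\infty$ through powers of $2$, the points $k_{R,x}\Gamma$ with $x\in\Sigma$ equidistribute in $\mathbf G/\Gamma$.

The vector $u(x)\eta_1(x)$ is orthogonal to $p_1,p_2$ and congruent to $f_1$ modulo $p_1$, so it equals $f_1$. For a root $\delta$ with $r=r_1(\delta)>0$, define $x_\delta$ by $\pr{\eta_1(x_\delta)}\delta=0$. Then
\begin{equation}\label{frame}
\pr{p_1}{k\delta}=r/R,\qquad \varpi(k\delta):=\frac{\pr{f_1}{k\delta}}{\pr{p_1}{k\delta}}=R(x_\delta-x).
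\end{equation}
Furthermore $u(x)\delta=rp_2/P+f-\frac{2+f^2}{2r}p_1$ for some $f$ in the plane of $f_1,f_2$. When $r$ is comparable to $R$, a bound on $k\delta$ is therefore equivalent to a bound on $\delta-r\xi(x)$.

\emph{Step 3: existence of $\alpha$.} Consider the cosets $k\Gamma$ such that $kN$ contains a vector $v$ with
\[
v^2=-2,\qquad \pr nv\in J,\qquad 1<\pr{p_1}v<2,\qquad \|v\|<A_1 .
\]
They form an open set. It is nonempty for a suitable $A_1$, since $\mathbf G$ is transitive on the real quadric $v^2=-2$. Call its measure $\mu_0>0$. For large $R$, the $x\in\Sigma$ for which $k_{R,x}\Gamma$ lies in this set have measure at least $\mu_0|\Sigma|/2$.

Each such $x$ gives a root $\alpha=k_{R,x}^{-1}v$ with $|x_\alpha-x|=O(1/R)$. It satisfies (1), with $A_0$ depending only on $Q$, $g$ and $A_1$. By (1) we have $r_2(\alpha)=r_1(\alpha)b/a+O(1)>0$, where $a,b$ are evaluated at $w(x_\alpha)$. Then (2) follows from \eqref{height}.

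\emph{Step 4: avoiding other roots.} We bound the measure of those $x$ for which some $\delta$ violates (3). For $R_0$ large, $r=r_1(\delta)$ is positive and comparable to $\|\delta\|$, and
\[
\|\delta-r\xi(x_\alpha)\|=O(1),\qquad |x_\delta-x_\alpha|=O(r^{-2}).
\]

Let $\varepsilon>0$, and suppose first that $r\le\varepsilon R$. By Lemma \ref{sep} there are $O(\rho)$ possible roots $\delta$ with $\rho\le r\le2\rho$. Each confines $x$ to an interval of length $O(\rho^{-2}+R^{-1})$. Summing over dyadic $\rho$, we lose measure $O(R_0^{-1}+\varepsilon)$. Fix $R_0$ and $\varepsilon$ making this less than $\mu_0|\Sigma|/4$.

Suppose now that $r>\varepsilon R$. Then $k\alpha$ and $k\delta$ lie in a fixed compact subset $\Omega$ of $\{\pr{p_1}\cdot>0\}$. By \eqref{frame}, their values of $\varpi$ differ by $O(1/R)$. For $t\ge0$, let $\mathcal Z_t$ be the closed set of cosets whose lattice contains two distinct roots in $\Omega$ with values of $\varpi$ differing by at most $t$. These sets decrease to $\mathcal Z_0$ as $t\to0$.

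We claim that $\mathcal Z_0$ has measure zero. Its preimage in $\mathbf G$ is covered by the zero sets of the analytic functions
\[
k\longmapsto\pr{k\delta'\wedge k\delta''}{f_1\wedge p_1},
\]
where $\delta',\delta''$ range over linearly independent roots. None of these functions vanishes identically. Indeed, $\bigwedge^2N_\R$ is the orthogonal sum of two nonisomorphic irreducible representations of $\mathbf G$. A decomposable bivector lies in one summand only if its plane is totally isotropic. So both bivectors above have nonzero components in both summands, and the claim follows.

By equidistribution, the measure lost in the second case tends to $0$ as $R\to\infty$. Some $x$ therefore remains, and its root $\alpha$ satisfies (3).
\end{proof}

\section{The product preaisle need not be an aisle.}
\epigraph{Italiam sequimur fugientem.}{Virgil, \emph{Aeneid} V}

\begin{theorem}\label{main}
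There exist smooth projective complex curves $C_1,C_2$, an object $M\in D^b(C_1\times C_2)$, and uncountably many pairs $\theta=(\theta_1,\theta_2)$ of irrational numbers, for which there is no triangle $T\to M\to M'$ with $T\in\U_\theta$ and $\Hom(\U_\theta,M')=0$. For these $\theta$, the preaisle $\U_\theta$ is not the aisle of a $t$-structure.
\end{theorem}

We isolate a condition on $\Phi$ which can be met at the outset and which survives a well-chosen twist. The theorem will follow by iteration.

\begin{definition}
Let $Q=I\times[y_0,y_1]$ be a window. Call $x\in I$ a \emph{clear abscissa} if every point of $Q^+$ with abscissa $x$ is clear. The pair $(\Phi,Q)$ is \emph{good} if $P\ne0$, the inequalities \eqref{six} hold on $Q$, the functor $\Phi$ is linked along the top side of $Q$, and the clear abscissas have positive measure.
\end{definition}

\begin{proposition}\label{start}
For $\ell$ large there exists a good pair.
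\end{proposition}
\begin{proof}
Take $g=s_{(1,0,1)}$, the action of $T_{\cO_S}$. Then
\[
F=\hat H_1\cdot\hat H_2-xy,\qquad a=y,\qquad b=x,\qquad P=1 .
\]
Since $\hat H_1\cdot\hat H_2=\sqrt{3/2}>1$, there is a window $Q$ in the positive quadrant. Choose $\kappa$ with $\kappa^{-1}\le a,b\le\kappa$ on it. These data do not depend on $\ell$, and the sets $O_j(\delta)$ shrink as $\ell$ grows.

Enumerate as $O_1,O_2,\dots$ the nonempty sets $O_j(\delta)$ for $\ell=1$. Let $t_k$ be the diameter of $O_k$, and let $x_k$ be the abscissa of one of its points. Lemma \ref{small} gives $\sum t_k<\infty$. By the Borel--Cantelli lemma, almost every $x\in I$ satisfies $|x-x_k|>2t_k$ for all but finitely many $k$. By Lebesgue differentiation of a purely atomic measure, almost every $x$ also satisfies
\[
\sum_{|x_k-x|\le2\lambda}t_k=o(\lambda)\qquad(\lambda\to0).
\]
Fix such an $x$ in the interior of $I$, with $w(x)=(x,y)$ on none of the countably many lines $\pr{\eta_j}\delta=0$.

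Choose $\ell$ so large that smooth curves $C_1,C_2$ exist, that \eqref{six} holds on $Q$, and that the finitely many exceptional roots do not obstruct $w(x)$. Those roots then obstruct no point in a neighbourhood of $w(x)$. Any other $O_k$ meeting the strip over $[x-\lambda,x+\lambda]$ has $|x_k-x|\le2\lambda$. So the sets $O_j(\delta)$ which meet
\[
[x-\lambda,x+\lambda]\times[y-2\kappa^2\lambda,\ y+3\kappa^2\lambda]
\]
have total diameter $o(\lambda)$.

For small $\lambda$ we can lower the top of this rectangle to a clear segment of height at least $y+2\kappa^2\lambda$. The result is a window whose clear abscissas have positive measure. By (B2) and (B5), some autoequivalence acting by $g$ is linked at one point of its top side. Remark \ref{propagate} concludes the proof.
\end{proof}

\begin{proposition}\label{step}
Let $(\Phi,Q)$ be good. Let $\Sigma$ be a compact set of clear abscissas, of positive measure, in the interior of $I$. Then there are a good pair $(\Phi',Q')$ and a triangle
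\[
G\to M(\Phi)\to M(\Phi')
\]
with $G\in\U(z)$ for every $z\in Q'$. Moreover $Q'\subset Q$ can be taken of arbitrarily small diameter and arbitrarily close to $w(\Sigma)$.
\end{proposition}
\begin{proof}
Fix $\kappa$ with $2/\kappa\le a,b\le\kappa$ on $Q$. Fix $\nu_0\in(0,\frac12)$ such that \eqref{six} still holds on $Q$ after multiplying $a,b$ by $1-\nu_0$. We will take a root $\alpha$ from Proposition \ref{select} with $\tau=\nu_0/\kappa^2$ and $R$ large. Steps 1 and 2 use only its properties (1) and (2), so their constants do not depend on $A$, $L$ or $R$.

\emph{Step 1: the new window.} Put $\varepsilon=1-F(z_\alpha)$ and $w=w(x_\alpha)$. Both $r_j=r_j(\alpha)$ are comparable to $R$, so $\varepsilon$ is comparable to $R^{-2}$. At $w$ we have $\pr{\eta_2}\alpha=O(1)$. Hence $z_\alpha$ is within $O(1/R)$ of $w$, and it lies in the interior of $Q$. The value of $F(z_\alpha)$ then gives $\|z_\alpha-w\|=O(R^{-2})$.

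Let $a_0,b_0$ be the values of $a,b$ at $z_\alpha$, and introduce the coordinates
\[
X=a_0(x_\alpha-x)/\varepsilon,\qquad Y=b_0(y_\alpha-y)/\varepsilon .
\]
By \eqref{prime1}, the data of $g'=s_\alpha g$ are
\[
1-F'=\varepsilon(1-X-Y+\nu XY),\qquad a'=a_0(1-\nu Y),\qquad b'=b_0(1-\nu X),
\]
where $\nu=P'\varepsilon/(a_0b_0)$. For large $R$ we have $0<P'<2r_1r_2$, so $0<\nu<\nu_0$. Consider the rectangles
\[
\widehat Q=\{0\le X\le\tfrac14,\ 0\le Y\le1\}\ \supset\ Q'=\{\tfrac18\le X\le\tfrac14,\ \tfrac14\le Y\le1\}.
\]
They have diameter $O(R^{-2})$ and lie in $Q$. On $\widehat Q$ we have $F'>0$, and the functions $a',b'$ lie in $[\kappa^{-1},\kappa]$ and satisfy \eqref{six}. Also $F'<1$ on the side $Y=\frac14$ of $Q'$, and $F'>1$ on the side $Y=1$. So $Q'$ is a window for $g'$. Its base $I'$ has length comparable to $R^{-2}$.

\emph{Step 2: roots of large rank.} On $\widehat Q$ the functions $u_j$ are $O(1/R)$, and the vectors $\alpha-r_j\xi_j$ are $O(1)$. All of them are $O(R)$-Lipschitz, while $1/a'$ and $1/b'$ are $O(R^2)$-Lipschitz. By \eqref{prime2},
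\begin{equation}\label{near}
\xi_1'=\xi_1(w)+O(1/R),\qquad s_\alpha\xi_2'=\xi_2(w)+O(1/R)\qquad\text{on }\widehat Q,
\end{equation}
and $B_1',B_2'$ are $O(R)$-Lipschitz.

For large $K$, Lemma \ref{small} shows that the obstructions in $Q'$ from roots of rank at least $KR$ have total diameter $O(K^{-2}R^{-2}+K^{-1}|I'|)$. Here and below, the rank of an obstructing root is taken on the side where it obstructs. Fix $K$, independently of $R$, so that this total is less than $|I'|/2$ and so that $2\kappa/\sqrt\varepsilon\le KR$.

\emph{Step 3: the remaining roots.} Let $\mathfrak s$ be the vertical segment from $z_\alpha$ to the top of $Q$. We claim that, for suitable $A,L$ and large $R$:
\begin{itemize}
\item[(a)] for $g$, no root other than $\alpha$ obstructs a point of $\mathfrak s$;
\item[(b)] for $g'$, no root of rank at most $KR$ other than $\pm\alpha$ obstructs a point of $\widehat Q\cap\{F'\le1\}$.
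\end{itemize}
On $\mathfrak s$ we have $h_j\ge\sqrt\varepsilon/\kappa$, so obstructing roots have rank at most $KR$ in case (a) as well.

Suppose that $\delta$ obstructs a point $z$ as in (a) or (b), on side $j$ and with rank $r$. Put $\delta^*=s_\alpha\delta$ in case (b) with $j=2$, and $\delta^*=\delta$ otherwise. Let $\xi^*$ be $\xi_j(z)$ in case (a), and $\xi_1'(z)$ or $s_\alpha\xi_2'(z)$ in case (b). Definition \ref{obstruct} and the equation $\delta^2=-2$ give
\[
\delta^*=r\xi^*+O(1),\qquad \pr{\eta_j(z)}{\delta^*}=O(1/r).
\]
In case (a) we have $\|z-w\|=O(r^{-2})$, as in Lemma \ref{small}. In case (b) we have \eqref{near}, $\|z-w\|=O(R^{-2})$ and $r\le KR$. In both cases, with constants now depending on $K$,
\[
\delta^*=r\xi_j(w)+O(1),\qquad \pr{\eta_j(w)}{\delta^*}=O(1/r).
\]
Since $\xi_j(w)$ is isotropic and $\delta^*$ is a root, the first relation gives $\pr{\xi_j(w)}{\delta^*}=O(1/r)$. At $w$ we have $\eta_2-\eta_1=a\xi_1=b\xi_2$, so $\pr{\eta_1(x_\alpha)}{\delta^*}=O(1/r)$ for either value of $j$. Thus $\delta^*$ is $A$-close to $x_\alpha$ and $\|\delta^*\|\le LR$, for constants $A,L$ independent of $R$.

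We apply Proposition \ref{select} with these $A$ and $L$. Its property (3) leaves only $\delta^*=\alpha$ and the finitely many roots with $\|\delta^*\|<R_0$. The points of $Q^+$ over $\Sigma$ form a compact set of clear points. As $R\to\infty$, the pairs $(B_j,h_j)$ of case (a) and $(B_j',h_j')$ of case (b) approach uniformly the pairs attached to that set. Obstruction is a closed condition, so these finitely many roots are excluded for large $R$. This proves the claim.

\emph{Step 4: conclusion.} By (a) and Remark \ref{signs}, the set $\mathfrak s\setminus\{z_\alpha\}$ is clear. By Remark \ref{propagate}, $\Phi$ is linked along it. Proposition \ref{corner} now provides $\Phi'$ and the triangle, with $G\in\U(z)$ for every $z<z_\alpha$. This includes every $z\in Q'$.

As in the proof of that proposition, $\pm\alpha$ obstruct no point of $\widehat Q\cap\{F'\le1\}$ with $X,Y>0$. On the square $0<X,Y\le\frac14$ we have $1-F'\ge\varepsilon/2$, so an obstructing root would have rank at most $2\kappa/\sqrt\varepsilon\le KR$. By (b), the square is clear. Since $\Phi'$ is linked near its corner $z_\alpha$, it is linked on the whole square, which contains the top side of $Q'$.

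Finally, (b) and Step 2 show that the clear abscissas of $Q'$ have measure at least $|I'|/2$. So $(\Phi',Q')$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start from the good pair $(\Phi_0,Q_0)$ of Proposition \ref{start}, and apply Proposition \ref{step} repeatedly. We obtain good pairs $(\Phi_k,Q_k)$ whose windows shrink to a point $z_\infty$. Writing $M_k=M(\Phi_k)$, we also have triangles
\[
G_k\xrightarrow{\ \varphi_k\ }M_k\longrightarrow M_{k+1},\qquad G_k\in\U(z)\ \text{ for all }z\in Q_{k+1}.
\]
Put $M=M_0$, and let $T_k$ be the fibre of $M\to M_k$. The octahedral axiom gives triangles $T_k\to T_{k+1}\to G_k$, such that the composite $T_{k+1}\to M\to M_k$ is $T_{k+1}\to G_k$ followed by $\varphi_k$. By induction, $T_k\in\U(z)$ for all $z\in Q_k$.

Choose $z_k$ on the top side of $Q_k$. Proposition \ref{vanish} gives
\[\tag{$\star$}
\Hom(\U(z_k),M_k)=0 .
\]
We first show that $T_{k+1}\to M\to M_k$ is never zero. If it were, $\varphi_k$ would factor through $T_k[1]\in\U(z_k)$, and so would vanish by ($\star$). Then the nonzero object $G_k[1]\in\U(z_{k+1})$ would be a summand of $M_{k+1}$, contradicting ($\star$) for $k+1$.

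Now let $\theta$ be the pair of slopes with $\U_\theta=\U(z_\infty)$. Suppose that there is a triangle $T\to M\to M'$ with $T\in\U_\theta$ and $\Hom(\U_\theta,M')=0$. By Remark \ref{union}, $T$ belongs to $\U(z)$ for some $z>z_\infty$. For large $k$ we have $z_k<z$, so $\Hom(T,M_k)=0$ by ($\star$). But $T_{k+1}$ belongs to $\U_\theta$, so $T_{k+1}\to M$ factors through $T$. Its composite with $M\to M_k$ is then zero, a contradiction.

It remains to vary $\theta$. Enumerate the horizontal and vertical lines on which one of the two slopes is rational. At the $k$-th step, choose $\Sigma$ so that $w(\Sigma)$, and hence $Q_{k+1}$, misses the $k$-th line. Both limiting slopes are then irrational. At every step we can make two such choices with disjoint windows, so we obtain uncountably many limits for the same object $M$.
\end{proof}

\section{Some exercises.}
\epigraph{Longum iter est per praecepta, breve et efficax per exempla.}{Seneca, \emph{Epistles} 6}

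We close with three complements, left to the reader. The first two extend the counterexample, and the third constrains the slopes at which it can occur.

\begin{exercise}[Finite covers]
Show that any two smooth projective complex curves have finite covers for which the conclusion of Theorem \ref{main} holds.
\end{exercise}
\noindent\emph{Hint:} Choose covers which also dominate $C_1$ and $C_2$, and pull back the triangles $G_k\to M_k\to M_{k+1}$. Pullback preserves semistability, so adjunction preserves ($\star$) after rescaling the slopes.

\begin{exercise}[The quasi-coherent truncation]
For $\theta$ as constructed above, consider the $t$-structure generated by $\U_\theta$ on the unbounded derived category of quasi-coherent sheaves. Show that the truncation of $M$ is not an object of $D^b(C_1\times C_2)$.
\end{exercise}
\noindent\emph{Hint:} By ($\star$), the homotopy colimit of the $M_k$ is right orthogonal to $\U_\theta$.

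\begin{exercise}[Rational relations]
Let $C_1,C_2$ be arbitrary, and suppose that $p\theta_1+q\theta_2\in\Q$ for some positive integers $p,q$. Show that $\U_\theta$ is an aisle.
\end{exercise}
\noindent\emph{Hint:} Tilt $\mathrm{Coh}(C_1\times C_2)$ at the rational slope determined by this relation. The heart is noetherian, and $\U_\theta$ lies between the corresponding aisle and its shift.

\end{document}
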